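\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exactly democratic charged leptons and a neutrino mass matrix with five null entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a charged lepton mass matrix whose nine entries have exactly the same modulus and arbitrary phases. We show that it can accompany a block-diagonal Majorana mass matrix, with four null entries, if and only if one sum rule holds, $|U_{\tau2}|^2\simeq1/3$, which we give exactly in the charged lepton masses. We then show that the data allow five null entries but not six, and that the texture with five is unique. It fixes the lightest neutrino mass and one Majorana phase. If two of its three independent entries have equal moduli, it gives normal ordering, $m_1=1.5$ meV, $\sin^2\theta_{23}\simeq0.56$ and $\cos\delta\simeq-0.88$, in agreement with the global fits of December 2026.
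\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For Majorana neutrinos, lepton masses and mixing are contained in
\begin{eqnarray}
{\cal L}=\frac{g}{\sqrt2}\,\bar l'_L\gamma^\mu\nu'_LW^-_\mu-\bar l'_LM_l\,l'_R-\frac12\,\overline{\nu'^c_L}M_\nu\,\nu'_L+H.c.,
\end{eqnarray}
where primes denote the flavor basis. The rotations $l'_L=U_ll_L$ and $\nu'_L=U_\nu\nu_L$ give
\begin{eqnarray}
M_lM_l^\dagger=U_l\,\mbox{diag}(m_e^2,m_\mu^2,m_\tau^2)\,U_l^\dagger,\qquad
M_\nu=U_\nu^*\,\mbox{diag}(m_1,m_2,m_3)\,U_\nu^\dagger,
\label{diag}
\end{eqnarray}
and the mixing matrix is $U=U_l^\dagger U_\nu$. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, and apart from Majorana phases,
\begin{eqnarray}
U=\left(\begin{array}{ccc}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
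\end{array}\right).
\label{standard}
\end{eqnarray}

For normal ordering, the global fit of Ref.~\cite{valencia} finds
\begin{eqnarray}
&&s_{12}^2=0.3033^{+0.0057}_{-0.0056},\qquad s_{13}^2=0.02212^{+0.00054}_{-0.00055},\nonumber\\
&&\Delta m^2_{21}=(7.42\pm0.07)\times10^{-5}\ \mbox{eV}^2,\qquad
\Delta m^2_{31}=2.506^{+0.016}_{-0.014}\times10^{-3}\ \mbox{eV}^2,
\label{data}
\end{eqnarray}
together with $s_{23}^2=0.546^{+0.017}_{-0.024}$ and $\delta=(194^{+22}_{-20})^\circ$. The octant of $\theta_{23}$ is still open, and NuFit 7.0 has its best fit at $s_{23}^2=0.480$ \cite{nufit}. From the latter analysis we take the $3\sigma$ ranges
\begin{eqnarray}
&&|U_{e1}|=0.815\mbox{--}0.835,\qquad|U_{e2}|=0.530\mbox{--}0.560,\qquad|U_{e3}|=0.144\mbox{--}0.155,\nonumber\\
&&|U_{\tau1}|\le0.506,\qquad|U_{\tau3}|\ge0.640.
\label{ranges}
\end{eqnarray}

These numbers do not determine $U_l$ and $U_\nu$ separately, so the textures of $M_l$ and $M_\nu$ are a matter of hypothesis. Pires \cite{pires} assigned the bi-maximal form to the charged leptons and a small rotation to the neutrinos. He obtained a neutrino mass matrix with four null entries and a democratic $M_l$, whose entries range in modulus from $0.47$ to $0.94$ GeV. The appeal of the scheme is that the Yukawa couplings show no hierarchy. However, it has $\theta_{13}=0$ and leaves the neutrino mass scale free.

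Lepton democracy goes back at least to Ref.~\cite{FX}, and realistic angles are usually reached from it through perturbations or additional rotations \cite{corrections}. Its sharpest version is the universal strength of Yukawa couplings (USY) of Branco, Silva-Marcos and Rebelo \cite{USY},
\begin{eqnarray}
M_l=m_0\,Y,\qquad|Y_{ab}|=1,\qquad m_0=\frac13\sqrt{m_e^2+m_\mu^2+m_\tau^2}\simeq0.593\ \mbox{GeV},
\label{usy}
\end{eqnarray}
where all the flavor dependence is in the phases. The singular USY matrices were classified in Ref.~\cite{BS}. The applications to leptons, which are the works closest to ours, study particular ans\"atze for the phases \cite{BRS,later}. As far as we know, it has not been determined how many null entries of $M_\nu$ can accompany a general USY matrix.

In this work we answer this question, with no assumption on the phases and no expansion in the charged lepton masses. We find that the scheme of Ref.~\cite{pires} can be pushed to its limit on both sides while being brought into agreement with the data. The spread among the moduli in $M_l$ goes from a factor of two to none, and the number of null entries in $M_\nu$ goes from four to five, which is the maximum. The main results are the sum rule (\ref{rule}), the texture (\ref{five}) and the mass formula (\ref{mass}).

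Our starting point is the set of all matrices (\ref{usy}) with the observed masses, which we describe through two $SU(3)$ traces. We use $m_e=0.5110$ MeV, $m_\mu=105.658$ MeV and $m_\tau=1776.9$ MeV. All numbers below come from substitution in closed formulas, and no fit is performed.

\section{The case of $U_l^\dagger=U_{bimax}$}
\label{sec2}

Let us first see which ingredients of Ref.~\cite{pires} have to be abandoned. Its neutrino texture is
\begin{eqnarray}
M_\nu=\left(\begin{array}{ccc}
\times&\times&0\\ \times&\times&0\\ 0&0&\times
\end{array}\right).
\label{four}
\end{eqnarray}
The third flavor vector is an eigenvector of $M_\nu^\dagger M_\nu$. Since the neutrino masses are distinct, it is a mass eigenstate $\nu_k$, and hence
\begin{eqnarray}
|U_{\alpha k}|=|(U_l)_{3\alpha}|,\qquad\alpha=e,\mu,\tau.
\label{column}
\end{eqnarray}
If $U_l^\dagger$ is bi-maximal, then $|U_{ek}|$ is $0$ or $1/\sqrt2$, whichever flavor we label as the third. Both values are excluded by (\ref{ranges}). Thus no choice of the $2\times2$ block can save the bi-maximal form.

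Exact democracy also requires that we drop hermiticity, as is known for quarks \cite{BES}. A hermitian $Y$ has diagonal entries $\pm1$ and eigenvalues $\pm m_\alpha/m_0$. If the diagonal entries are not all equal, then $|\mbox{Tr}\,Y|=1$, whereas $(m_\tau-m_\mu-m_e)/m_0>2.8$. If they are all equal, the principal $2\times2$ minors vanish. Then $\sum_\alpha\pm1/m_\alpha=0$, which is impossible because $1/m_e>1/m_\mu+1/m_\tau$.

\section{The case of $|Y_{ab}|=1$}
\label{sec3}

We now consider the general matrix (\ref{usy}), with indices understood modulo 3. The eight nontrivial characters of $Z_3\times Z_3$ form four conjugate pairs. Accordingly, any real $3\times3$ array is a constant plus functions of $a$, of $b$, of $a-b$ and of $a+b$, each with zero mean. Apply this to the phases of $Y$. The first three pieces are removed by rephasing the fields, which does not move the null entries of $M_\nu$. We are left with
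\begin{eqnarray}
Y_{ab}=\exp\left[\frac i3\,(x_{a-b}+y_{a+b})\right],\qquad\sum_nx_n=\sum_ny_n=0.
\label{param}
\end{eqnarray}
We define
\begin{eqnarray}
P_n=e^{ix_n},\qquad Q_n=e^{iy_n},\qquad p=\sum_nP_n,\qquad q=\sum_nQ_n.
\end{eqnarray}

The product of the entries of $Y$ along the even permutation $b=a-n$ is $P_n$, and along the odd permutation $b=n-a$ it is $Q_n$. Therefore $\det Y=p-q$, and the cofactor of $Y_{ab}$ has modulus $|P_{a-b}-Q_{a+b}|$. The matrix $H=YY^\dagger$ has trace 9 and eigenvalues $\lambda_\alpha=m_\alpha^2/m_0^2$. Its second invariant is the sum of the squared moduli of the cofactors, so
\begin{eqnarray}
&&I_2\equiv\lambda_e\lambda_\mu+\lambda_e\lambda_\tau+\lambda_\mu\lambda_\tau=\sum_{n,n'}|P_n-Q_{n'}|^2=18-2\,\mbox{Re}(pq^*),\nonumber\\
&&I_3\equiv\lambda_e\lambda_\mu\lambda_\tau=|p-q|^2.
\end{eqnarray}
Thus $Y$ has the observed spectrum, $\lambda_e=7.42\times10^{-7}$, $\lambda_\mu=0.031709$ and $\lambda_\tau=8.96829$, if and only if
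\begin{eqnarray}
|p-q|=\sqrt{I_3}=4.59\times10^{-4},\qquad
\frac{|p|^2+|q|^2}{2}=R^2\equiv\frac{18-I_2+I_3}{2}=8.85781.
\label{spectrum}
\end{eqnarray}
In particular, $|p|$ and $|q|$ both exceed $2.9759$.

The numbers $p$ and $q$ are traces of $SU(3)$ matrices. The $P_n$ are the roots of $z^3-pz^2+p^*z-1$, whose discriminant gives
\begin{eqnarray}
D(p)\equiv\prod_{n<n'}|P_n-P_{n'}|^2=27-18|p|^2+8\,\mbox{Re}\,p^3-|p|^4.
\label{disc}
\end{eqnarray}
We recall the standard description of such traces. They fill the deltoid $D(p)\ge0$. The map from the triangle $x_3\ge x_1\ge x_2\ge x_3-2\pi$ to the deltoid is continuous and bijective, so its inverse is continuous. The edge $(x_1,x_2,x_3)=(t,-2t,t)$ is mapped to the boundary arc $p=2e^{it}+e^{-2it}$, on which $|p|^2=5+4\cos3t$. The edge $(-t,-t,2t)$ is mapped to the conjugate arc.

We need two properties of the matrices that obey (\ref{spectrum}). The first is that {\em the Jarlskog invariant $J_l$ of $U_l$ is small for all of them}. To see this, expand
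\begin{eqnarray}
H_{12}H_{23}H_{31}=\sum_{b,c,d}Y_{1b}Y^*_{2b}\,Y_{2c}Y^*_{3c}\,Y_{3d}Y^*_{1d}.
\end{eqnarray}
The terms with $b=c=d$ equal one, and those with exactly two equal indices come in conjugate pairs. Each of the remaining six is the product of entries along one permutation, times the conjugate of the product along its cyclic shift. Hence
\begin{eqnarray}
\mbox{Im}(H_{12}H_{23}H_{31})=\mbox{Im}\sum_n\left(P_nP^*_{n+1}+Q_nQ^*_{n+1}\right).
\end{eqnarray}
Up to a sign, $\mbox{Im}\sum_nP_nP^*_{n+1}$ is twice the area of the triangle with vertices $P_n$. This triangle is inscribed in the unit circle, so its area is $\sqrt{D(p)}/4$. Moreover, (\ref{disc}) gives $D(p)\le(3-|p|)^3(1+|p|)<5.6\times10^{-5}$, and likewise for $q$. The Jarlskog identity \cite{jarlskog} then yields
\begin{eqnarray}
|J_l|=\frac{|\mbox{Im}(H_{12}H_{23}H_{31})|}{(\lambda_\tau-\lambda_\mu)(\lambda_\tau-\lambda_e)(\lambda_\mu-\lambda_e)}<\frac{0.0075}{2.54}<0.003.
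\label{Jl}
\end{eqnarray}

The second property is that {\em $|(U_l)_{3e}|^2$ takes every value between $0$ and $1/2$}. We prove it by constructing a continuous family of solutions of (\ref{spectrum}). For $1<r<3$, the point $re^{i\varphi}$ lies in the deltoid when $|\varphi|\le\varphi_0(r)$, where $0<\varphi_0<\pi/3$ and
\begin{eqnarray}
\cos3\varphi_0(r)=\frac{r^4+18r^2-27}{8r^3}.
\end{eqnarray}
The right side has derivative $(r^2-9)^2/(8r^4)$, so $\varphi_0$ decreases with $r$. For $-1\le u\le1$ and $0\le\epsilon\le0.1$ take
\begin{eqnarray}
p=r_+e^{iu\varphi_0(r_+)},\qquad q=r_-e^{iu\varphi_0(r_-)},\qquad r_\pm^2=R^2\pm\epsilon.
\end{eqnarray}
Both points lie in the deltoid, and the second condition in (\ref{spectrum}) holds. Furthermore,
\begin{eqnarray}
|p-q|^2=2R^2-2\sqrt{R^4-\epsilon^2}\,\cos\left\{u\left[\varphi_0(r_-)-\varphi_0(r_+)\right]\right\}
\end{eqnarray}
is strictly increasing in $\epsilon$. It vanishes at $\epsilon=0$, while at $\epsilon=0.1$ we have $|p-q|\ge r_+-r_->0.03$. So the first condition in (\ref{spectrum}) has exactly one solution $\epsilon(u)$, which is continuous in $u$. Taking $x$ and $y$ in the triangle above, we obtain a continuous family $Y(u)$ with the observed masses.

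At $u=1$ we have $x=(t,-2t,t)$ and $y=(t',-2t',t')$, with $0<t,t'<0.09$ because $r_\pm>2.9759$. Then $Y$ is invariant under the simultaneous exchange of rows 1, 3 and of columns 1, 2. Hence $(1,0,-1)^T$ is an eigenvector of $H$, with eigenvalue
\begin{eqnarray}
|Y_{31}-Y_{32}|^2=4\sin^2\frac{t-t'}{2}<0.0081<\lambda_\mu.
\end{eqnarray}
This eigenvalue must be $\lambda_e$, so $|(U_l)_{3e}|^2=1/2$.

At $u=-1$ we have $x=(-t,-t,2t)$ and $y=(-t',-t',2t')$. Now the symmetry exchanges rows 1, 2 and columns 1, 2. The eigenvector is $(1,-1,0)^T$, with eigenvalue $|Y_{11}-Y_{12}|^2=4\sin^2[(t-t')/2]$. This is again $\lambda_e$, so $(U_l)_{3e}=0$. As the spectrum is nondegenerate, $|(U_l)_{3e}|^2$ is continuous in $u$, and the second property follows.

\section{The case of four null entries}
\label{sec4}

Let us combine (\ref{usy}) with the texture (\ref{four}). Since $H_{33}=3=\mbox{Tr}\,H/3$, Eq.~(\ref{column}) gives $\sum_\alpha m_\alpha^2(|U_{\alpha k}|^2-1/3)=0$. Using the normalization of the column, this becomes
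\begin{eqnarray}
|U_{\tau k}|^2+\rho\,|U_{\mu k}|^2=\frac{1+\rho}{3},\qquad
\rho=\frac{m_\mu^2-m_e^2}{m_\tau^2-m_e^2}=0.003536.
\label{rulek}
\end{eqnarray}
Hence $0.330<|U_{\tau k}|^2<0.335$, and (\ref{ranges}) excludes $k=1$ and $k=3$. The isolated neutrino must be $\nu_2$, whereas in Ref.~\cite{pires} it was $\nu_3$. With $w_\alpha=|U_{\alpha2}|^2$, the condition reads
\begin{eqnarray}
w_\tau=\frac13+\frac{\rho}{1-\rho}\left(w_e-\frac13\right).
\label{rule}
\end{eqnarray}

This condition is also sufficient. Take any neutrino masses and any $U$, with arbitrary Majorana phases, that obeys (\ref{rule}) and has $w_e\le1/2$. By Sec.~\ref{sec3} there is a $Y$ with the observed masses and $|(U_l)_{3e}|^2=w_e$. The triples $|(U_l)_{3\alpha}|^2$ and $w_\alpha$ both sum to one and both obey (\ref{rulek}), so they coincide. We choose the free phases of the columns of $U_l$ so that $(U_l)_{3\alpha}=U^*_{\alpha2}$, and we set $U_\nu=U_lU$. Then $(U_\nu)_{32}=1$, and the matrix $M_\nu$ in (\ref{diag}) has the form (\ref{four}).

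We conclude that, within the ranges (\ref{ranges}), {\em a flavor basis with the textures (\ref{usy}) and (\ref{four}) exists if and only if (\ref{rule}) holds.}

In terms of the angles, the sum rule is
\begin{eqnarray}
\cos\delta=\frac{w_\tau-c_{12}^2s_{23}^2-s_{12}^2c_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}},
\label{cosdelta}
\end{eqnarray}
where $w_\tau=0.33320$ for the central values in (\ref{data}). For those values it requires $s_{23}^2\le0.571$, and it gives the phases listed in Table~\ref{tab}. The value $|U_{\tau2}|^2=1/3$ is familiar from democratic mixing \cite{FX} and from tri-bimaximal mixing corrected by a 1--2 charged lepton rotation \cite{king}. In those schemes the whole third row is fixed. Here it is the only constraint.

\section{The case of five null entries}
\label{sec5}

Let us ask whether $M_\nu$ can have more null entries. Suppose that at most four of its nine entries are nonzero. The off-diagonal ones come in pairs, so there are three possibilities.
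\begin{itemize}
\item With no pair, every flavor vector is a mass eigenstate. Then (\ref{rulek}) holds for $k=1,2,3$, which is excluded.
\item With two pairs, the diagonal vanishes and the masses are $(0,m,m)$, which is excluded too.
\item With one pair, we may relabel the flavors so that $M_\nu$ has the form (\ref{four}). Section~\ref{sec4} then gives $|(M_\nu)_{33}|=m_2\ne0$. The block needs a nonzero diagonal entry, since otherwise $m_1=m_3$.
\end{itemize}
Therefore {\em $M_\nu$ has at most five null entries, and up to relabeling the only texture with five is}
\begin{eqnarray}
M_\nu=\left(\begin{array}{ccc}
0&A&0\\ A&B&0\\ 0&0&C
\end{array}\right),\qquad|A|^2=m_1m_3,\quad|B|=|m_3-m_1|,\quad|C|=m_2.
\label{five}
\end{eqnarray}
It also follows that four independent zeros are impossible.

This conclusion survives if democracy is only approximate. Suppose that the moduli in $M_l$ agree within a factor $\kappa\le1.17$. Then $h=(M_lM_l^\dagger)_{33}/\mbox{Tr}(M_lM_l^\dagger)$ lies between $1/(1+2\kappa^2)>0.267$ and $\kappa^2/(2+\kappa^2)<0.407$. But (\ref{column}) and (\ref{ranges}) give $h<0.260$ for $k=1$ and $h>0.408$ for $k=3$. Again $k=2$, and the three cases go as before.

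We return to exact democracy and work out what (\ref{five}) predicts. As in Ref.~\cite{fritzsch}, the diagonal zero ties the rotation angle of the block to a mass ratio. We will show that democracy ties the same angle to $U$.

Introduce the two-component vectors
\begin{eqnarray}
\psi_\alpha=\left(\begin{array}{c}U_{\alpha1}\\U_{\alpha3}\end{array}\right),\qquad
\chi_a=\left(\begin{array}{c}(U_\nu)_{a1}\\(U_\nu)_{a3}\end{array}\right),\quad a=1,2.
\end{eqnarray}
The $\chi_a$ are orthonormal, and $U_l=U_\nu U^\dagger$ gives $(U_l)_{a\alpha}=\psi_\alpha^\dagger\chi_a$. With the Pauli matrices we form the real vectors ${\bf n}_\alpha=\psi_\alpha^\dagger\boldsymbol\sigma\psi_\alpha$ and ${\bf f}=\chi_1^\dagger\boldsymbol\sigma\chi_1=-\chi_2^\dagger\boldsymbol\sigma\chi_2$. The third component of ${\bf n}_\alpha$ is $z_\alpha=|U_{\alpha1}|^2-|U_{\alpha3}|^2$.

We use the identity $2|\psi^\dagger\chi|^2=|\psi|^2|\chi|^2+(\psi^\dagger\boldsymbol\sigma\psi)\cdot(\chi^\dagger\boldsymbol\sigma\chi)$. Together with the unitarity of $U$, it gives, for distinct $\alpha,\beta,\gamma$,
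\begin{eqnarray}
&&{\bf n}_e+{\bf n}_\mu+{\bf n}_\tau=0,\qquad|{\bf n}_\alpha|=1-w_\alpha,\qquad{\bf n}_\alpha\cdot{\bf n}_\beta=w_\alpha w_\beta-w_\gamma,\nonumber\\
&&{\bf f}\cdot{\bf n}_\alpha=|(U_l)_{1\alpha}|^2-|(U_l)_{2\alpha}|^2.
\label{bloch}
\end{eqnarray}
It follows that $|{\bf n}_e\times{\bf n}_\tau|=2\Pi$, with $\Pi=\sqrt{w_ew_\mu w_\tau}$. Thus the ${\bf n}_\alpha$ lie in a plane with unit normal ${\bf k}={\bf n}_e\times{\bf n}_\tau/(2\Pi)$.

Since $n_{\alpha x}+in_{\alpha y}=2U^*_{\alpha1}U_{\alpha3}$, the Jarlskog invariant of $U$ is
\begin{eqnarray}
J\equiv\mbox{Im}(U_{e1}U^*_{e3}U_{\tau3}U^*_{\tau1})=\frac14({\bf n}_e\times{\bf n}_\tau)_z=\frac{\Pi}{2}\,k_z,
\end{eqnarray}
with $|J|=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2|\sin\delta|$. The same computation in the basis $\chi_1,\chi_2$ gives $|J_l|=\Pi\,|{\bf f}\cdot{\bf k}|/2$.

Democracy enters through $H_{11}=H_{22}$. By (\ref{bloch}), this equality says that ${\bf f}$ is orthogonal to ${\bf N}={\bf n}_\tau+\rho\,{\bf n}_\mu$. Define
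\begin{eqnarray}
\xi&=&{\bf N}\cdot{\bf n}_\tau=(1-w_\tau)^2+\rho\,(w_\mu w_\tau-w_e),\nonumber\\
\eta&=&-{\bf N}\cdot{\bf n}_e=w_\mu-w_ew_\tau+\rho\,(w_\tau-w_ew_\mu),
\end{eqnarray}
so that $N^2\equiv|{\bf N}|^2=(1-\rho)\xi+\rho\eta$. An orthonormal basis of the plane orthogonal to ${\bf N}$ is formed by ${\bf k}$ and
\begin{eqnarray}
{\bf g}=\frac{{\bf N}\times{\bf k}}{N}=\frac{\xi\,{\bf n}_e+\eta\,{\bf n}_\tau}{2\Pi N}.
\end{eqnarray}
Therefore
\begin{eqnarray}
{\bf f}=\pm\left(\sqrt{1-j^2}\,{\bf g}+j\,{\bf k}\right),\qquad|j|=\frac{2|J_l|}{\Pi}<0.032.
\label{f}
\end{eqnarray}
The bound follows from (\ref{Jl}) and from $\Pi>0.19$, which (\ref{ranges}) and (\ref{rule}) imply. The number $j$ is a property of $Y$ alone.

Finally, the fifth null entry requires $m_1(U_\nu)_{11}^2+m_3(U_\nu)_{13}^2=0$. Separating modulus and phase, this is equivalent to
\begin{eqnarray}
f_z=\frac{m_3-m_1}{m_3+m_1},\qquad f_x=0.
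\label{zero}
\end{eqnarray}
The first condition and (\ref{f}) give the exact relation
\begin{eqnarray}
\frac{|m_3-m_1|}{m_3+m_1}=|F|,\qquad F=\sqrt{1-j^2}\,X+\frac{2J}{\Pi}\,j,\qquad X=\frac{\xi z_e+\eta z_\tau}{2\Pi N}.
\label{F}
\end{eqnarray}
For either ordering, the lightest neutrino then has mass
\begin{eqnarray}
m_{\rm lightest}=\sqrt{|\Delta m^2_{31}|}\;\frac{1-|F|}{2\sqrt{|F|}}.
\label{mass}
\end{eqnarray}
The function $X$ contains only the mixing angles and $\rho$. For $\rho\to0$ it reduces to
\begin{eqnarray}
X=\frac{2-3w_e-2s_{13}^2-3(1-2w_e)\,c_{13}^2c_{23}^2}{\sqrt{w_e(2-3w_e)}}.
\end{eqnarray}

It remains to show that the texture is actually realized. Take any angles and $\delta$ that obey (\ref{rule}), and construct $Y$ and $U_\nu$ as in Sec.~\ref{sec4}. A change of the Majorana phase of $\nu_3$ rotates ${\bf f}$ about the third axis, so we can set $f_x=0$. Exchanging the first two rows of $Y$ reverses ${\bf f}$, so we can give $f_z$ the sign of either ordering. If $0<|F|<1$, the masses (\ref{mass}) then satisfy (\ref{zero}) with the observed $\Delta m^2_{31}$, and $|C|$ reproduces $\Delta m^2_{21}$.

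For the central values in (\ref{data}), and keeping $\rho$, we find
\begin{eqnarray}
&&\Pi=0.19127,\qquad\xi=0.44401,\qquad\eta=0.27217,\qquad N=0.66588,\nonumber\\
&&X=2.0897\,s_{23}^2-0.2283.
\label{Xnum}
\end{eqnarray}
Since $|2J/\Pi|<0.35$, we have $|F-X|<0.012$. So $0<F<1$ from $s_{23}^2=0.44$, the lower end of the $3\sigma$ range \cite{valencia}, up to the limit $0.571$ set by (\ref{cosdelta}). The texture (\ref{five}) exists throughout this interval, and the lightest mass lies between about 1 and 10 meV. Table~\ref{tab} gives some values.

\begin{table}[ht]
\caption{Predictions for normal ordering and the central values in (\ref{data}). The sign of $\sin\delta$ is not fixed, and we list the negative branch. The uncertainty in $m_1$ covers the whole interval $|j|<0.032$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$s_{23}^2$&0.44&0.48&0.52&0.546&0.56\\ \hline
$\cos\delta$&$0.337$&$-0.069$&$-0.473$&$-0.738$&$-0.883$\\
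$\delta$&$290^\circ$&$266^\circ$&$242^\circ$&$222^\circ$&$208^\circ$\\
$m_1$ (meV)&$9.3\pm0.4$&$6.4\pm0.4$&$3.8\pm0.3$&$2.3\pm0.2$&$1.50\pm0.15$\\
$\sum m_i$ (meV)&73&68&63&61&60
\end{tabular}
\end{ruledtabular}
\end{table}

The second condition in (\ref{zero}) constrains neutrinoless double beta decay. Put $W=m_1U_{e1}^2+m_3U_{e3}^2$, so that $|W|^2=(m_1|U_{e1}|^2+m_3|U_{e3}|^2)^2-m_1m_3n_{ey}^2$. From (\ref{f}) we have ${\bf f}\cdot{\bf n}_e=\pm E$, where $E=2(1-\rho)\Pi\sqrt{1-j^2}/N$. With $f_x=0$ this gives $f_yn_{ey}=\pm(E-Fz_e)$, while $f_y^2=4m_1m_3/(m_1+m_3)^2$. Hence
\begin{eqnarray}
|W|^2=\left(m_1|U_{e1}|^2+m_3|U_{e3}|^2\right)^2-\frac14(m_1+m_3)^2(E-Fz_e)^2.
\label{W}
\end{eqnarray}
The phase of $C$ is free, so $m_{\beta\beta}$ ranges from $\big||W|-m_2w_e\big|$ to $|W|+m_2w_e$.

The texture becomes more predictive if we add one equality of moduli, $|C|=|A|$. This gives $m_2^2=m_1m_3$, a relation considered in Ref.~\cite{HZ}. It forces normal ordering, and with the mass splittings it gives
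\begin{eqnarray}
m_1=\frac{\Delta m^2_{21}}{\sqrt{\Delta m^2_{31}-2\Delta m^2_{21}}},\qquad
|F|=1-\frac{2\Delta m^2_{21}}{\Delta m^2_{31}}=0.9408.
\end{eqnarray}
Equations (\ref{cosdelta}) and (\ref{F}) now determine both $\theta_{23}$ and $\cos\delta$. A solution exists by continuity: for a fixed $Y$, $F$ is below $0.92$ at $s_{23}^2=0.546$ and above $0.95$ at $s_{23}^2=0.57$. Letting $j$ run over the whole interval in (\ref{f}), we obtain
\begin{eqnarray}
&&s_{23}^2=0.557\mbox{--}0.562,\qquad\delta\ \mbox{or}\ 360^\circ-\delta=205^\circ\mbox{--}212^\circ,\nonumber\\
&&(m_1,m_2,m_3)=(1.53,\ 8.75,\ 50.1)\ \mbox{meV},\qquad m_{\beta\beta}=0.8\mbox{--}4.4\ \mbox{meV}.
\label{prediction}
\end{eqnarray}
The errors in (\ref{data}) move $s_{23}^2$ by about $0.003$ and $\delta$ by about $3^\circ$. On the branch with $\sin\delta<0$, both predictions lie inside the $1\sigma$ ranges of Ref.~\cite{valencia}. In Ref.~\cite{nufit} the best fit of $\delta$ is $207^\circ$ or $211^\circ$, depending on the atmospheric data used. That fit mildly prefers the first octant, but it allows our $s_{23}^2$ within $3\sigma$. An established first octant would rule out $|C|=|A|$, though not the texture (\ref{five}).

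Let us comment on the origin of these textures and on what we have not shown. The null entries can be protected as in Ref.~\cite{pires}, through the Abelian symmetries of Ref.~\cite{GJLT}, which assign one scalar multiplet to each independent nonzero entry. This takes nine doublets for $M_l$ and three triplets for $M_\nu$. Such symmetries do not enforce equal moduli, so (\ref{usy}) remains a hypothesis, as it is in Ref.~\cite{BRS}, and so does $|C|=|A|$. We have bounded $j$ without determining exactly which values occur, so the intervals due to $j$ are outer bounds. We have also not examined textures with four or fewer null entries that are not block-diagonal.

In summary, a charged lepton mass matrix with entries of exactly equal modulus can accompany a block-diagonal neutrino mass matrix precisely when the sum rule (\ref{rule}) holds. The number of null entries can be raised from four to five and no further. The resulting texture is unique, accommodates the measured angles and mass splittings, and gives the lightest neutrino mass through (\ref{mass}). Its version with $|C|=|A|$ makes the predictions (\ref{prediction}), which long-baseline measurements of $\theta_{23}$ and $\delta$ can test.

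\begin{thebibliography}{99}

\bibitem{valencia}
M. Beccaria, D. V. Forero, P. Mart\'{\i}nez-Mirav\'e, C. A. Ternes, M. T\'ortola and J. W. F. Valle, arXiv:2612.18488, Table I.

\bibitem{nufit}
I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390, Table 2 and Eq.~(2.4).

\bibitem{pires}
C. A. de S. Pires, {\it More on deviation from bi-maximal neutrino mixing}, arXiv preprint (April 2004).

\bibitem{FX}
H. Fritzsch and Z. Z. Xing, Phys. Lett. B {\bf 372}, 265 (1996).

\bibitem{corrections}
K. A. Hochmuth, S. T. Petcov and W. Rodejohann, arXiv:0706.2975;
S.-F. Ge, A. Kusenko and T. T. Yanagida, arXiv:1803.03888;
M. R. Devi, S. K. Nanda and S. Patra, arXiv:2608.25430.

\bibitem{USY}
G. C. Branco, J. I. Silva-Marcos and M. N. Rebelo, Phys. Lett. B {\bf 237}, 446 (1990).

\bibitem{BS}
G. C. Branco and J. I. Silva-Marcos, Phys. Lett. B {\bf 359}, 166 (1995), hep-ph/9507299.

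\bibitem{BRS}
G. C. Branco, M. N. Rebelo and J. I. Silva-Marcos, hep-ph/9906368.

\bibitem{later}
{\it Universality of Yukawa couplings confronts recent neutrino data}, hep-ph/0311348;
{\it A highly predictive ansatz for leptonic mixing and CP violation}, arXiv:0907.1271.

\bibitem{BES}
G. C. Branco, D. Emmanuel-Costa and J. I. Silva-Marcos, hep-ph/9608477.

\bibitem{jarlskog}
C. Jarlskog, Phys. Rev. Lett. {\bf 55}, 1039 (1985).

\bibitem{king}
S. F. King, arXiv:1701.04413, Sec.~3.4, and references therein.

\bibitem{fritzsch}
H. Fritzsch, Phys. Lett. B {\bf 70}, 436 (1977).

\bibitem{HZ}
X.-G. He and A. Zee, {\it Geometric mean neutrino mass relation}, Mod. Phys. Lett. A {\bf 22}, 2107 (2007).

\bibitem{GJLT}
W. Grimus, A. S. Joshipura, L. Lavoura and M. Tanimoto, hep-ph/0405016.

\end{thebibliography}
\end{document}
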